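\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ed}{\mathrm{e.d.}}

\begin{document}

\title[Morphisms from projective spaces in positive characteristic]{Morphisms from projective spaces to quadrics and to varieties of low degree in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic, we determine when $\PP^n$ maps nonconstantly to a smooth quadric of dimension $m$. It does so whenever $n<m$. More generally, in positive characteristic a projective variety defined by $c$ equations of degree at most $k$ is covered by finite images of projective spaces, of codimension bounded in terms of $c$ and $k$. Over $\C$ this fails for smooth hypersurfaces of any fixed degree at least three.
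\end{abstract}

\maketitle

\section{Introduction}

The \textit{effective good divisibility} $\ed(X)$ of a smooth projective variety $X$, defined by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS20}, is the largest integer $s$ such that any two nonzero effective classes of total codimension at most $s$ have a nonzero product. It isolates the mechanism behind Tango's theorem \cite{Tan74} that every morphism $\PP^n\to Gr(r,N)$ with $n\geq N$ is constant. Following the case of Grassmannians \cite{NaOc}, it was computed for rational homogeneous varieties of classical type in \cite{MOS22}, and for all types by Hu, Li and Liu \cite{HLL}. Both papers show that, for $G/P$ of classical type, all morphisms $M\to G/P$ are constant if $\ed(M)>\ed(G/P)$. Further nonexistence results can be found in \cite{Kum}.

These theorems leave open whether morphisms exist when the obstruction vanishes. The basic case is $M=\PP^n$, since every projective variety of dimension at most $n$ has a finite morphism to $\PP^n$. We therefore study
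$$\tau(X):=\max\{n\mid \text{there is a finite morphism }\PP^n\to X\}.$$
For $n\geq1$, a morphism from $\PP^n$ to $X$ is finite if and only if it is nonconstant.

There is a wide gap already for the smooth quadric $Q^m$ of dimension $m$. Here $\ed(Q^m)$ is $m$ or $m-1$, while linear subspaces have dimension at most $m/2$. Over $\C$, Lazarsfeld's theorem \cite{Laz} gives $\tau(Q^m)<m$ for $m\geq2$; see \cite{PaSr,Ame} for more on morphisms onto quadrics. The best complex construction we know is the join of $s$ conics,
$$\PP^{2s-1}\to Q^{3s-2},\qquad [x_i:y_i]_{1\leq i\leq s}\mapsto[x_i^2:x_iy_i:y_i^2]_{1\leq i\leq s},$$
which reaches about $2m/3$. In characteristic $2$ there is a classical inseparable morphism $\PP^m\to Q^m$ for odd $m$, used by Tango in \cite{Tan76}.

Unless stated otherwise, we work over an algebraically closed field $K$ of characteristic $p>0$. We define $\ed$ by means of Chow rings, so its value on $G/P$ is the same as over $\C$. Our first main result closes the gap for every $p$.

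\begin{thm}\label{thmquadric}
Let $n,m\geq 1$. There is a nonconstant morphism $\PP^n\to Q^m$ if and only if one of the following holds:
\begin{enumerate}
\item $n<m$;
\item $n=m=1$;
\item $n=m$ is odd and $p=2$.
\end{enumerate}
\end{thm}

\noindent The new content is the existence of a finite morphism $\PP^n\to Q^{n+1}$ for all $n$ and all odd $p$. Table \ref{tab} compares the answer with the divisibility bound. For even-dimensional quadrics, that bound is the only obstruction.

\begin{table}[h]
\caption{The invariants of $Q^m$ for $m\geq2$}\label{tab}
\begin{tabular}{|c||c|c|c|}
\hline
 & $\ed(Q^m)$ & $\tau(Q^m)$, $p=2$ & $\tau(Q^m)$, $p$ odd\\ \hline
$m$ even & $m-1$ & $m-1$ & $m-1$\\ \hline
$m$ odd & $m$ & $m$ & $m-1$\\ \hline
\end{tabular}
\end{table}

It follows that for Grassmannians of $r$-dimensional subspaces, in all classical types, the bound is sharp up to an error depending only on $r$.

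\begin{cor}\label{corgrass}
Let $X$ be a Grassmannian $Gr(r,N)$, a symplectic Grassmannian $SG(r,N)$, or an orthogonal Grassmannian $OG(r,N)$, with $N\geq 2r+3$ in the last case. Then
$$\ed(X)-2r+1\leq\tau(X)\leq\ed(X).$$
\end{cor}

Our second main result shows that the phenomenon requires neither homogeneity nor smoothness. Write $(2k+1)!!=3\cdot5\cdots(2k+1)$.

\begin{thm}\label{thmgeneral}
Let $X\subset\PP^N$ be the common zero locus of $c\geq1$ forms of positive degree at most $k$, and set $C=(4ck^2)^{(2k+1)!!}$. If $1\leq n\leq N-C$, then every point of $X$ lies in the image of a finite morphism $\PP^n\to X$.
\end{thm}

\noindent The constant is crude, but it depends on neither $N$ nor $p$. By comparison, the linear subspaces of a general hypersurface of fixed degree $k\geq2$ in $\PP^N$ have dimension $O(N^{1/(k-1)})$. Earlier work on maps from projective spaces to quadrics and to hypersurfaces of low degree, such as \cite{Kol,Mis}, describes the spaces of maps of small degree or from a source of small dimension. Theorem \ref{thmgeneral} may be viewed as a Noether normalization in the reverse direction, with a bounded loss of dimension.

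\begin{cor}\label{cordegree}
For each $\delta$ there is a constant $C_\delta$ with the following property. Let $X$ be an irreducible subvariety of degree $\delta$ in a projective space over $K$. Then every projective variety $M$ with $\dim M\leq\dim X-C_\delta$ has a finite morphism to $X$.
\end{cor}

The main step towards Theorem \ref{thmgeneral} is a statement of Waring type, in which the number of summands is independent of the number of variables. For $T\in K[x_1,\dots,x_d]$ we write $T(x^\nu)=T(x_1^\nu,\dots,x_d^\nu)$.

\begin{thm}\label{thmwaring}
Let $k\geq2$ and $e\geq1$, and let $T\in K[x_1,\dots,x_d]$ be a form of degree $ke$. There is an integer $\nu\geq1$ such that $T(x^\nu)=\lambda_1^k+\cdots+\lambda_{2k}^k$ for some forms $\lambda_j$ of degree $\nu e$.
\end{thm}

Theorem \ref{thmgeneral} is false over $\C$, because of the following inequality.

\begin{prop}\label{propcomplex}
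Let $X$ be a smooth complex hypersurface of dimension $m$ and degree $k\geq2$. If there is a nonconstant morphism $\PP^n\to X$, then
$$(k-1)^{2n-m}\leq\binom{m+1}{n}.$$
In particular, $\tau(X)<5m/6$ if $k\geq3$ and $m$ is sufficiently large.
\end{prop}

\noindent For instance, the Fermat cubic of dimension $m$ has $\tau\geq m-5$ in every positive characteristic, by Theorem \ref{thmwaring} applied to $T=-\sum x_i^3$. Over $\C$ it has $\tau<5m/6$ for large $m$. The inequality says nothing for $k=2$, and we do not determine $\tau(Q^m)$ over $\C$.

\begin{remark}
The use of Frobenius to turn an equation into a high power, which can then be factored in new ways, comes from the construction of vector bundles of low rank on $\PP^4$ and $\PP^5$ by Mohan Kumar \cite{MK} and by Mohan Kumar, Peterson and Rao \cite{KPR}. The difficulty here is that all coordinates of a morphism must have the same degree. In Theorem \ref{thmquadric} we achieve this by controlling the $2$-adic valuation of the degree of a factor. In Theorem \ref{thmwaring} we achieve it by shortening unimodular rows in cyclically graded rings. That step was suggested by the results of Stolz \cite{Sto} and Meyer \cite{Mey} on equivariant maps from lens spaces to spheres, although no topology enters the proof. The passage from Theorem \ref{thmwaring} to Theorem \ref{thmgeneral} adapts Brauer's diagonalization method \cite{Bra}.
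\end{remark}

Section \ref{secquadric} treats quadrics and Grassmannians, and is independent of the later sections. Theorem \ref{thmwaring} is proved in section \ref{secwaring}. Theorem \ref{thmgeneral} and Corollary \ref{cordegree} are deduced from it in section \ref{secgeneral}. Section \ref{seccomplex} contains the proof of Proposition \ref{propcomplex}.

\section{Morphisms to quadrics}\label{secquadric}

Smooth quadrics of a given dimension over $K$ are all isomorphic, and $Q^m$ is a hyperplane section of $Q^{m+1}$. We call a list of forms \textit{base point free} if their only common zero is the origin. We denote the $2$-adic valuation by $v_2$.

\subsection{Sums of squares with a prescribed factor}
In this subsection $p$ is odd. Our aim is to find $d$ base point free forms of the same degree in $d$ variables whose sum of squares is a product of two forms of that degree. We add one variable at a time.

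\begin{lemma}\label{lemfactor}
Let $1\leq j\leq d$. There are base point free forms $f_1,\dots,f_j\in K[x_1,\dots,x_j]$ of a common degree $e$ with $v_2(e)=d-1$, such that $T=f_1^2+\cdots+f_j^2$ is divisible by a form $g$ of positive degree with $v_2(\deg g)=j-1$.
\end{lemma}

\begin{proof}
We fix $d$ and use induction on $j$. For $j=1$, take $f_1=x_1^{2^{d-1}}$ and $g=x_1$.

Suppose that $f_1,\dots,f_j$ and $g$ have been found for some $j<d$, and put $\delta=\deg g$. The map $(f_1,\dots,f_j):K^j\to K^j$ is finite, hence surjective. Thus $T\neq0$, and so $\delta\leq2e$. Take a power $q\geq7$ of $p$ and set $G=T^{(q-1)/2}/g$. This is a form of degree $(q-1)e-\delta>0$, and
\begin{equation}\label{eqroom}
(f_1^q)^2+\cdots+(f_j^q)^2=T^q=G^2g^2T.
\end{equation}
With $t=x_{j+1}$, define
$$b=t^{2(e+\delta)}+g^2T,\qquad a=G\,t^{e+\delta}+b\,t^{qe-2(e+\delta)}.$$
The last exponent is at least $(q-6)e>0$. Hence $b$ and $a$ are forms of degrees $2(e+\delta)$ and $qe$ respectively. By \eqref{eqroom},
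$$a^2+T^q\equiv G^2t^{2(e+\delta)}+G^2g^2T=G^2b\equiv0\pmod b.$$
So $b$ divides the sum of the squares of $f_1^q,\dots,f_j^q,a$. These forms all have degree $qe$, and $v_2(qe)=d-1$. Since $v_2(\delta)=j-1<v_2(e)$, we have $v_2(\deg b)=j$.

It remains to check base point freeness. If $f_1,\dots,f_j$ vanish at a point, then $x_1=\cdots=x_j=0$ there. At such a point $G=T=0$ and $a=t^{qe}$, so $a$ vanishes only if $t=0$.
\end{proof}

\begin{prop}\label{propexist}
If $p$ is odd, there is a finite morphism $\PP^n\to Q^{n+1}$ for every $n\geq1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemfactor} with $j=d=n+1$, and put $\delta=\deg g$. As $v_2(\delta)=v_2(e)$, the integer $\gcd(\delta,2e)$ divides $e$. Hence there are integers $i\geq1$ and $w\geq0$ with $i\delta=(2w+1)e$. Take a power $q$ of $p$ with $q\geq\max\{2i,2w+1\}$, and put $u=(q-1)/2-w\geq0$.

The form $g'=g^iT^u$ has degree $qe$. It divides $T^q$, because $i+u\leq q$. Therefore $g''=T^q/g'$ is also a form of degree $qe$. The base point free list
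$$[f_1^q:\cdots:f_d^q:g':g'']$$
defines a finite morphism from $\PP^n$ to the smooth quadric $y_1^2+\cdots+y_d^2=z'z''$ in $\PP^{n+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmquadric}}
We first treat the case $n=m$. The argument is Lazarsfeld's \cite{Laz}, arranged so that it also applies to inseparable morphisms.

\begin{lemma}\label{lemnonexist}
If $p$ is odd and $m\geq2$, then every morphism $\PP^m\to Q^m$ is constant.
\end{lemma}

\begin{proof}
Write $Q^m=\{\langle y,y\rangle=0\}$, where $\langle y,y'\rangle=\sum y_iy_i'$. Suppose that a nonconstant morphism $\varphi$ is given by a vector $f$ of forms of degree $e$, with $e$ as small as possible. If all partial derivatives of $f$ vanished, the entries of $f$ would be $p$-th powers, and their $p$-th roots would give such a morphism of degree $e/p$. So $f'=\partial f/\partial x_j\neq0$ for some $j$. Differentiating $\langle f,f\rangle=0$ gives $\langle f',f\rangle=0$.

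Fix $x\neq0$ and put $u_0=f(x)$. Let $u_1\in u_0^\perp$ be an isotropic vector not proportional to $u_0$. The line $\ell\subset Q^m$ spanned by $u_0$ and $u_1$ is locally defined by $m-1$ equations. Hence $\varphi^{-1}(\ell)$ contains an integral projective curve $\Gamma$ through $[x]$. On $\Gamma$ we have $f=\alpha_0u_0+\alpha_1u_1$, where $\alpha_0,\alpha_1\in H^0(\Gamma,\mathcal O(e))$ have no common zero. The relation $\alpha_0\langle f',u_0\rangle+\alpha_1\langle f',u_1\rangle=0$ shows that
$$(\langle f',u_0\rangle,\langle f',u_1\rangle)=\sigma\cdot(\alpha_1,-\alpha_0)\quad\text{with }\sigma\in H^0(\Gamma,\mathcal O(-1))=0.$$
Thus $f'(x)$ is orthogonal to $u_0$ and to every such $u_1$. These vectors span $u_0^\perp$, since $u_0^\perp/Ku_0$ is a nondegenerate quadratic space of dimension $m\geq2$. It follows that $f'(x)\in Kf(x)$ for all $x$. So $f'$ is the product of $f$ with a section of $\mathcal O_{\PP^m}(-1)$, which contradicts $f'\neq0$.
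\end{proof}

\begin{proof}[Proof of Theorem \ref{thmquadric}]
A nonconstant morphism $\PP^n\to Q^m$ is finite, so $n\leq m$. Suppose $n=m$, so that the morphism is surjective. If $m$ were even, the preimages of two disjoint linear subspaces of dimension $m/2$ in $Q^m$ would be disjoint closed subsets of dimension $m/2$ in $\PP^m$, which is impossible. Hence $m$ is odd, and Lemma \ref{lemnonexist} shows that (2) or (3) holds.

Conversely, case (2) is clear since $Q^1\cong\PP^1$. For odd $p$, case (1) follows from Proposition \ref{propexist} and the inclusion $Q^{n+1}\subset Q^m$. For $p=2$, the forms $x_i^2$, $y_i^2$ ($1\leq i\leq s$) and $\sum x_iy_i$ give a finite morphism from $\PP^{2s-1}$ to $Q^{2s-1}=\{\sum X_iY_i=Z^2\}$. This is case (3). It also gives case (1) for $p=2$, because one of $n$ and $n+1$ is odd.
\end{proof}

\subsection{Grassmannians of classical type}

\begin{proof}[Proof of Corollary \ref{corgrass}]
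By \cite[Theorem 1.1]{HLL}, we have $\ed(X)=N-1$ for $Gr(r,N)$ and $SG(r,N)$. For $OG(r,N)$ we have $\ed(X)=N-2$, except that $\ed(X)=N-3$ when $r=1$ and $N$ is even.

Fix a subspace of dimension $r-1$, isotropic in the last two cases. The points of $X$ containing it form a copy of $\PP^{N-r}$, $\PP^{N-2r+1}$ or $Q^{N-2r}$ respectively. Together with Theorem \ref{thmquadric}, this gives the lower bound.

The upper bound is Tango's argument, which works in any characteristic. Pull back the tautological bundles $\mathcal S$ and $\mathcal Q$ by a nonconstant morphism $\PP^n\to X$. Their total Chern classes are polynomials $P,R\in\Z[h]$ of degree at most $n$, with $PR\equiv1\pmod{h^{n+1}}$. Since $\det\mathcal S^\vee$ is ample, $P\neq1$. Hence $n+1\leq\deg P+\deg R\leq r+(N-r)$. In the orthogonal case, a non-isotropic vector gives a nowhere vanishing section of $\mathcal Q$. Then $\deg R\leq N-r-1$ and $n\leq N-2$. The remaining case of even-dimensional quadrics is covered by Theorem \ref{thmquadric}.
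\end{proof}

\section{Sums of powers of forms}\label{secwaring}

\subsection{Unimodular rows in cyclically graded rings}
Let $A=\bigoplus_{i\in\Z/\mu}A_i$ be a commutative $K$-algebra graded by a finite cyclic group. A list of elements is \textit{unimodular} if it generates the unit ideal. If the elements all lie in $A_i$, then the coefficients expressing $1$ can be taken in $A_{-i}$. We show that a homogeneous unimodular list can be shortened, at the cost of passing to a more divisible degree.

\begin{lemma}\label{lemthree}
Let $b\geq2$ be prime to $p$, and let $A$ be graded by $\Z/b^3$. If $A_1$ contains a unimodular triple $x,y,z$, then $A_{b^2}$ contains a unimodular pair.
\end{lemma}

\begin{proof}
Write $1=\alpha x+\beta y+\gamma z$ with $\alpha,\beta,\gamma\in A_{-1}$, and put
$$s=\alpha x+\beta y\in A_0,\qquad Y=x^{b+b^3}-y^b\in A_b.$$
Let $B$ be the graded ring $A[1/s]$. A prime ideal of $B/(Y)$ containing one of $x,y$ would contain both, and hence $s$. So $x$ and $y$ are units in $B/(Y)$. In this ring, $x^{1+b^2}/y$ is homogeneous of degree $b^2$, and its $b$-th power is $1$. Lift it to $\zeta_0\in B_{b^2}$.

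Take a power $q>1$ of $p$ with $q\equiv1\pmod{b^3}$, and set $\zeta=\zeta_0^q\in B_{b^2}$. Then $\zeta^b-1=(\zeta_0^b-1)^q$ is divisible by $Y^q$. Put $U=Y^{b-1}\in A_{b^2-b}$. The element $U^b$ has degree $-b^2$, and it divides $Y^q$ because $q>b^3$. Therefore
\begin{equation}\label{eqzeta}
\zeta^b-1=\eta\,U^b\qquad\text{for some }\eta\in B_{b^2}.
\end{equation}
For a large integer $M$, write $\zeta=\zeta_1/s^M$ and $\eta=\eta_1/s^{Mb}$ with $\zeta_1,\eta_1\in A_{b^2}$. We claim that the elements
$$P=Uz^b-s\zeta_1,\qquad R=z^{b^2}-s^b\eta_1$$
of $A_{b^2}$ form a unimodular pair.

Suppose that a prime ideal $\mathfrak p$ of $A$ contains $P$ and $R$. If $s\in\mathfrak p$, then $R\in\mathfrak p$ gives $z\in\mathfrak p$, contrary to $1=s+\gamma z$. If $s\notin\mathfrak p$, then in the residue field of $\mathfrak p$ we have $Uz^b=s^{M+1}\zeta$ and $z^{b^2}=s^{(M+1)b}\eta$. Raising the first equation to the power $b$ and using the second gives $\zeta^b=\eta U^b$. This contradicts \eqref{eqzeta}.
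\end{proof}

\begin{prop}\label{proppair}
Let $d\geq2$, let $b\geq2$ be prime to $p$, and put $\mu=b^{3^{d-2}}$. Let $A$ be graded by $\Z/\mu$. If $A_1$ contains a unimodular list $x_1,\dots,x_d$, then $A_{\mu/b}$ contains a unimodular pair.
\end{prop}

\begin{proof}
We use induction on $d$, for all $b$ at once. For $d=2$ we have $\mu/b=1$, and there is nothing to prove.

Let $d\geq3$ and $\delta=\mu/b^3$. Since $\mu=(b^3)^{3^{d-3}}$, the induction hypothesis applies to $A/(x_d)$ with $b^3$ in place of $b$. It gives a unimodular pair of degree $\delta$, which we lift to $x,y\in A_\delta$. The triple $x,y,x_d^\delta$ is then unimodular in $A$, and hence in the subring $\bigoplus_{i\in\Z/b^3}A_{i\delta}$. Lemma \ref{lemthree}, applied to this subring graded by $i$, gives a unimodular pair in $A_{b^2\delta}=A_{\mu/b}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmwaring}}
The statement is clear if $T=0$ or $d=1$, so assume $T\neq0$ and $d\geq2$.

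(i) Case $p\nmid k$. Put $\mu=k^{3^{d-2}}$, $\nu_0=\mu/k$ and $e_0=\nu_0e$. The form $T_0=T(x^{\nu_0})$ has degree $ke_0=\mu e$, so the ring
$$A=K[x_1,\dots,x_d]/(T_0-1)$$
is graded by $\Z/\mu e$. The list $x_1^e,\dots,x_d^e$ is unimodular in $A$, and hence in the subring $\bigoplus_{i\in\Z/\mu}A_{ie}$. Proposition \ref{proppair} with $b=k$ gives a unimodular pair $\beta_1,\beta_2\in A_{e_0}$.

The pair $\beta_1^{k-1},\beta_2^{k-1}\in A_{-e_0}$ is also unimodular. Thus
$$1=\alpha_1\beta_1^{k-1}+\alpha_2\beta_2^{k-1}\qquad\text{with }\alpha_1,\alpha_2\in A_{e_0}.$$
We apply to both terms the identity
$$k^2\alpha\beta^{k-1}=\sum_{\omega^k=1}\omega^{-1}(\beta+\omega\alpha)^k.$$
Since $k\neq0$ in $K$ and every constant is a $k$-th power, we obtain $1=\sum_{j=1}^{2k}\lambda_j^k$ with $\lambda_j\in A_{e_0}$.

Each $\lambda_j$ is represented by a sum of forms whose degrees are congruent to $e_0$ modulo $ke_0$. Take a sufficiently large power $q$ of $p$ with $q\equiv1\pmod k$. After multiplying these forms by suitable powers of $T_0$, we may represent each $\lambda_j$ by a single form of degree $qe_0$. Then $T_0^q-\sum\lambda_j^k$ is a form divisible by $T_0-1$. A nonzero multiple of $T_0-1$ is never homogeneous, so
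$$T_0^q=\lambda_1^k+\cdots+\lambda_{2k}^k\qquad\text{in }K[x_1,\dots,x_d].$$
Now apply the automorphism $a\mapsto a^{1/q}$ of $K$ to all coefficients. The left side becomes $T_0(x^q)$, so $\nu=q\nu_0$ has the required property.

(ii) Case $k=p^ik'$ with $i\geq1$ and $p\nmid k'$. We have $T(x^{p^i})=T_1^{p^i}$ for a form $T_1$ of degree $k'(p^ie)$. If $k'=1$, we are done. Otherwise (i) gives $T_1(x^{\nu})=\sum_{j=1}^{2k'}\lambda_j^{k'}$ for some $\nu$, with $\deg\lambda_j=\nu p^ie$. Raising this to the power $p^i$ gives $T(x^{\nu p^i})=\sum_{j=1}^{2k'}\lambda_j^k$, and we take the remaining $\lambda_j$ to be zero. \hfill$\square$

\begin{remark}\label{rmkcommon}
If an exponent $\nu$ works for $T$, then so does every multiple of $\nu$. Hence a single exponent can be used for any finite set of forms.
\end{remark}

\section{Morphisms to varieties of low degree}\label{secgeneral}

In this section we remove the equations of highest degree, in exchange for a bounded number of equations of lower degree. Theorem \ref{thmwaring} will correct the resulting error.

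\subsection{Parametrizations of cones}

\begin{defn}
Let $Z$ be the common zero set of some forms on a vector space $V$. A \textit{$d$-parametrization} of $Z$ is a map $\varphi:K^d\to Z$ whose coordinates are base point free forms of one positive degree. It need not be surjective.
\end{defn}

For $c\geq1$, define integers $C(k,c)$ by
$$C(1,c)=c,\qquad C(k,c)=C\bigl(k-1,\,c(2kc^2+1)^k\bigr)\quad\text{for }k\geq2.$$
Since $2(k-1)\cdot c(2kc^2+1)^k\leq(2kc)^{2k+1}$, induction on $k$ gives
\begin{equation}\label{eqbound}
C(k,c)\leq(2kc)^{(2k+1)!!}.
\end{equation}

\begin{prop}\label{propparam}
Let $Z\subset V$ be the common zero set of at most $c$ forms of positive degree at most $k$. If $1\leq d\leq\dim V-C(k,c)$, then $Z$ has a $d$-parametrization.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$, the set $Z$ is a linear subspace of dimension at least $d$. Let $k\geq2$. After adding zero linear forms, we may assume that $Z$ is defined by $F_1,\dots,F_c$, where $F_1,\dots,F_r$ have degree $k$ and the others have smaller degree. Write $F=(F_1,\dots,F_r):V\to K^r$.

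\smallskip
\textit{Step 1: the equations of lower degree.} For a subspace $W\subset V$, let $Z_W$ be the set of $v\in V$ such that $F_i(v)=0$ for $i>r$, and
$$F_i(v+w)=F_i(v)+F_i(w)\qquad\text{for all }w\in W\text{ and all }i.$$
The set $Z_W$ shrinks when $W$ grows. Suppose $\dim W\leq t$, and expand $F_i(v+w)-F_i(v)-F_i(w)$ in coordinates on $W$. Only monomials of degree between $1$ and $\deg F_i-1$ occur. Their coefficients are forms in $v$ of positive degree less than $k$. Hence $Z_W$ is defined by at most
$$c(1+t+\cdots+t^{k-1})\leq c(t+1)^{k-1}$$
forms of positive degree less than $k$. If $V'$ is a linear complement of $W$, then $Z_W\cap V'$ is defined by at most $c(t+1)^{k-1}+t\leq c(t+1)^k$ such forms.

Call a sequence $w_1,\dots,w_t$ \textit{orthogonal} if $w_l\in Z_{\langle w_1,\dots,w_{l-1}\rangle}$ for every $l$. Let $W$ be the span of such a sequence. Since the sets $Z_{\langle w_1,\dots,w_{l-1}\rangle}$ are stable under scaling, for $v\in Z_W$ and $a_l\in K$ we have
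\begin{equation}\label{eqdiag}
\begin{split}
F\Bigl(v+\sum_la_lw_l\Bigr)&=F(v)+\sum_la_l^kF(w_l),\\
F_i\Bigl(v+\sum_la_lw_l\Bigr)&=0\qquad\text{for }i>r.
\end{split}
\end{equation}

\smallskip
\textit{Step 2: the choice of $W$.} We build an orthogonal sequence in $2kr$ rounds, with $W$ denoting the span of all vectors chosen so far. In each round we repeatedly append a vector $w\in Z_W$ such that $F(w)$ lies outside the span of the values of $F$ on the vectors already appended in that round. The round ends when no such vector exists. Each round contributes at most $r$ vectors, so the final subspace $W$ has dimension at most $2kc^2$.

For this final $W$, let $b_1,\dots,b_s$ be a basis of the linear span of $F(Z_W)$, where $s\leq r$. By the stopping rule, the values of $F$ on the vectors of any one round span a space containing every $b_i$. Label $2ks$ of the rounds by the pairs $(i,j)$ with $1\leq i\leq s$ and $1\leq j\leq2k$. Every element of $K$ is a $k$-th power. So by \eqref{eqdiag} with $v=0$, there is a linear combination $u_{ij}$ of the vectors of round $(i,j)$ with $F(u_{ij})=b_i$. Distinct rounds use distinct terms of the sequence, and hence \eqref{eqdiag} gives
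\begin{equation}\label{eqslack}
F\Bigl(v+\sum_{i,j}a_{ij}u_{ij}\Bigr)=F(v)+\sum_{i=1}^s\Bigl(\sum_{j=1}^{2k}a_{ij}^k\Bigr)b_i
\qquad(v\in Z_W,\ a_{ij}\in K).
\end{equation}

\smallskip
\textit{Step 3: the correction.} Fix a complement $V'$ of $W$. By Step 1, the set $Z_W\cap V'$ is defined in $V$ by at most $c(2kc^2+1)^k$ forms of positive degree at most $k-1$. By induction it has a $d$-parametrization $\varphi$, say of degree $e$. Since $\varphi$ takes values in $Z_W$, we can write
$$F(\varphi(x))=-\sum_{i=1}^sT_i(x)\,b_i$$
with forms $T_i$ of degree $ke$. By Theorem \ref{thmwaring} and Remark \ref{rmkcommon}, there are an integer $\nu$ and forms $\lambda_{ij}$ of degree $\nu e$ such that $T_i(x^\nu)=\sum_{j=1}^{2k}\lambda_{ij}^k$ for all $i$. Set
$$\psi(x)=\varphi(x^\nu)+\sum_{i,j}\lambda_{ij}(x)\,u_{ij}.$$
The coordinates of $\psi$ are forms of degree $\nu e$. By \eqref{eqdiag} and \eqref{eqslack}, $\psi$ takes values in $Z$. The projection of $\psi(x)$ to $V'$ along $W$ is $\varphi(x^\nu)$, which is nonzero for $x\neq0$. Thus $\psi$ is a $d$-parametrization of $Z$.
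\end{proof}

\subsection{Proof of Theorem \ref{thmgeneral}}
Let $F_1,\dots,F_c$ define $X$, and let $v_0\in K^{N+1}$ represent a given point of $X$. Choose a hyperplane $H\subset K^{N+1}$ not containing $v_0$, and put
$$Z=\{v\in H\mid F_i(v+av_0)=0\text{ for all }a\in K\text{ and all }i\}.$$
Expanding in powers of $a$ and using $F_i(v_0)=0$, we see that $Z$ is defined by at most $ck+1\leq2ck$ forms of positive degree at most $k$. By \eqref{eqbound}, $C(k,2ck)\leq C$. Hence Proposition \ref{propparam} gives an $n$-parametrization $\varphi$ of $Z$, say of degree $e$. The map
$$(x_0,x_1,\dots,x_n)\mapsto x_0^ev_0+\varphi(x_1,\dots,x_n)$$
takes values in the cone over $X$. It vanishes only at the origin, because $v_0\notin H$. It therefore defines a finite morphism $\PP^n\to X$, which sends $[1:0:\cdots:0]$ to $[v_0]$. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cordegree}]
We use the following theorem of Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV}. Let $I$ be a homogeneous prime ideal containing no linear form, in a polynomial ring over the algebraically closed field $K$. Then the number and the degrees of the minimal generators of $I$ are bounded in terms of its multiplicity, independently of the number of variables.

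Replace the ambient space by the linear span $\PP^N$ of $X$. Then $X$ is defined by at most $c$ forms of degree at most $k$, with $c$ and $k$ bounded in terms of $\delta$. Let $C_\delta$ be the corresponding constant of Theorem \ref{thmgeneral}. The case $\dim M=0$ is trivial. Otherwise $n=\dim M$ satisfies $1\leq n\leq N-C_\delta$, and we compose a finite morphism $M\to\PP^n$ with a finite morphism $\PP^n\to X$.
\end{proof}

\section{Morphisms to complex hypersurfaces}\label{seccomplex}

In this section the ground field is $\C$. The proof below compares a count of points given by generic smoothness with a B\'ezout bound, in the spirit of the inequality of Amerik, Rovinsky and Van de Ven \cite{ARV}.

\begin{proof}[Proof of Proposition \ref{propcomplex}]
Let $X=\{F=0\}\subset\PP^{m+1}$. Let the morphism be given by a vector $f$ of forms of degree $e$, and put $c=m-n\geq0$. Since $X$ is smooth, the forms $(\partial F/\partial y_i)(f)$ of degree $(k-1)e$ are base point free. They define a finite morphism $\gamma$ from $\PP^n$ to the dual space $\check\PP^{m+1}$.

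By generic smoothness, the Jacobian matrix of $f$ has rank $n+1$ on a dense open set $U\subset\PP^n$. Consider
$$\Sigma=\{(x,\ell)\in\PP^n\times\check\PP^{m+1}\mid\ell\bigl((\partial f/\partial x_j)(x)\bigr)=0\text{ for }0\leq j\leq n\}.$$
Over $U$ this is a $\PP^c$-bundle, of dimension $m$. Differentiating $F(f)=0$ shows that $\Sigma$ contains the graph of $\gamma$.

Let $L\cong\PP^{c+1}$ be a general linear subspace of codimension $n$ in $\check\PP^{m+1}$. By Kleiman's transversality theorem, $\gamma^{-1}(L)$ consists of $(k-1)^ne^n$ distinct points of $U$, and $\dim\bigl(\Sigma\cap(U\times L)\bigr)\leq c$. The finite set
$$S=\{(x,\gamma(x))\mid x\in\gamma^{-1}(L)\}$$
is the base locus on $\PP^n\times L$ of the linear system spanned by the $2\times2$ minors of the matrix with rows $\gamma(x)$ and $\ell$. Hence $c$ general members of this system cut $\Sigma\cap(U\times L)$ in a finite set containing $S$.

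The points of $S$ are therefore isolated solutions on $\PP^n\times L$ of $n+1$ equations of bidegree $(e-1,1)$ and $c$ equations of bidegree $((k-1)e,1)$. By B\'ezout's inequality on a product of projective spaces \cite[section 12.2]{Ful}, their number is at most the coefficient of $h^n\xi^{c+1}$ in
$$\bigl((e-1)h+\xi\bigr)^{n+1}\bigl((k-1)eh+\xi\bigr)^c.$$
This polynomial is bounded coefficientwise by $(k-1)^c(eh+\xi)^{m+1}$. Thus
$$(k-1)^ne^n\leq(k-1)^ce^n\binom{m+1}{n},$$
which is the stated inequality, since $n-c=2n-m$.

Finally, suppose $k\geq3$ and $n\geq5m/6$. Then $(k-1)^{2n-m}\geq2^{2m/3}$. On the other hand, Stirling's formula gives $\binom{m+1}{n}\leq2^{(\theta+o(1))m}$, where $\theta=\frac16\log_26+\frac56\log_2\frac65<0.66$. These bounds are incompatible for large $m$.
\end{proof}

\end{document}
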